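# Superheavy Dark Matter with a Long Lifetime from Discrete Gauged R Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamaguchi, Nomura and Yanagida found that no unbroken anomaly-free $\mathbf Z_N$ symmetry makes a superheavy particle $X$ sufficiently long lived in the minimal supersymmetric standard model (MSSM) with Majorana neutrinos. We show that their three conditions on the symmetry can be met, with a long lifetime and no further visible-sector field, by an R symmetry broken only together with supersymmetry. Every finite symmetry satisfying the conditions acts on the MSSM through a cyclic group $\mathbf Z_N$. We determine exactly the lowest dimension $n$ of a decay operator for every $N$ and every singlet $X$. A Majorana $X$ attains $n=\lceil N/6\rceil+3$ for all even $N\ge46$, and no singlet does better for even $N\ge50$. The value $n=10$ sought in the earlier work requires $N\geq32$ and is realized in an explicit $\mathbf Z_{42}^R$ model. We include the effects of the gravitino mass, compute the decay widths, and give an example in which the cubic and hypercharge anomalies cancel as well.

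## 1 Introduction

A particle $X$ of mass $M_X\sim10^{13}$ GeV can be produced gravitationally at the end of inflation [1] and survive as dark matter. Its decays were proposed as a source of ultra-high energy cosmic rays, which called for a lifetime $\tau_X\simeq10^{10}$–$10^{22}$ years [2]. Photon searches have since given strong lower limits [3, 4]. If $X$ is all of the dark matter, $\tau_X\gtrsim4\times10^{30}$ s at $M_X=10^{13}$ GeV in the $b\bar b$ channel [4].

Such lifetimes need an explanation. Apart from phase-space factors, an operator of dimension $n$ suppressed by a cut-off $M_*$ gives

$$\tau_X\sim\frac1{M_X}\left(\frac{M_*}{M_X}\right)^{2n-8}.\tag1$$

For $M_*\simeq10^{18}$ GeV one therefore wants $n\simeq10$. Discrete gauge symmetries are natural candidates for forbidding the lower operators, since gravity respects them [5].

Hamaguchi, Nomura and Yanagida obtained a $\mathbf Z_{10}$ model for massless neutrinos [6]. They then showed [7] that Majorana neutrino masses leave only $\mathbf Z_2$, $\mathbf Z_3$ and their product. For all the representations they examined, an unstable $X$ has $n\le7$, and $n\le5$ if it is of Majorana type. Their remedies were a new Higgs field together with a very large charge for $X$, a composite $X$, or new singlets $Y,\bar Y$ with fractional charges.

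The purpose of this paper is to show that none of these additions is needed. Ref. [7] considered symmetries that are exactly unbroken. However, a symmetry may also rotate the superspace coordinate $\theta$. It is then broken by the gravitino mass, which is present in any realistic model and can be far too small to spoil the lifetime. We solve the problem of ref. [7] in this larger class. We find the exact value of $n$ for every finite group and every singlet $X$, and we construct models with $n=8,9,10$ and $14$.

Anomaly-free discrete R symmetries have been studied extensively in connection with the $\mu$ problem and proton decay [8–10], as have gauged continuous ones [11]. The charges we use follow from the standard anomaly equations of these works. Discrete R symmetries of large order have been used to protect the Peccei–Quinn symmetry [12], and powers of the gravitino mass have been used to slow the decay of PeV gravitino dark matter [13]. What is new here, to our knowledge, is the exact determination of $n$, the resulting optimal bounds, and the models.

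In section 2 we find the allowed finite symmetries. In section 3 we determine the decay operators. Section 4 contains the models and their lifetimes, and section 5 our conclusions. An appendix treats the anomalies that were not imposed in ref. [7].

## 2 Finite Gauge Symmetries of the Supersymmetric Standard Model

The superpotential is

$$W=y_u\,q\bar uH_u+y_d\,q\bar dH_d+y_e\,l\bar eH_d+\mu H_uH_d+\frac{\kappa}{M_R}\,lH_u\,lH_u .\tag2$$

Let $G$ be a finite group that acts unitarily on the superfields and commutes with the standard-model gauge group. It may be non-Abelian or family dependent. An element may rotate $\theta\to e^{i\vartheta}\theta$, in which case $W\to e^{2i\vartheta}W$. We impose the conditions of ref. [7]:

(i) The Yukawa couplings and the $\mu$ term are allowed.

(ii) The Majorana neutrino mass operator is allowed.

(iii) The mixed anomalies with SU(3)$_C$, SU(2)$_L$ and gravity cancel.

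First, $G$ acts on the MSSM by family-independent phases. The $\mu$ term forces $H_u$ and $H_d$ to transform by phases, so $H_d$ does not mix with $l$. The matrix acting on $q$ commutes with the Hermitian squares of both $y_u$ and $y_d$. The quark masses are non-degenerate and all families mix, so this matrix is a multiple of the identity. The same argument applies to $l$, using $y_e$ and $\kappa$. Since the Yukawa matrices are invertible, $\bar u,\bar d,\bar e$ also transform by phases.

Call the phases $a_q,a_{\bar u},\dots$, all defined modulo $2\pi$. A hypercharge rotation sets $a_q=0$. Conditions (i) and (ii) then read

$$a_{\bar u}=a_{H_d}=2\vartheta-a_{H_u},\qquad a_{\bar d}=a_{H_u},\qquad a_{\bar e}=a_{H_u}-a_l,\qquad 2(a_l+a_{H_u})=2\vartheta .\tag3$$

A spatial rotation by $2\pi$ shifts $\vartheta$ by $\pi$ and leaves the $a$'s unchanged. We use it to set $a_l+a_{H_u}=\vartheta$.

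A matter fermion has phase $a-\vartheta$ and a gaugino has phase $\vartheta$. Fermions with invariant masses, such as $X$, do not affect the anomaly conditions. The phases of the instanton measures are

$$\begin{aligned}{\rm SU}(3)_C:&\quad 3(a_{\bar u}+a_{\bar d}-4\vartheta)+6\vartheta=0,\\ {\rm SU}(2)_L:&\quad 3(a_l-4\vartheta)+(a_{H_u}+a_{H_d}-2\vartheta)+4\vartheta=3a_l-8\vartheta .\end{aligned}\tag4$$

Thus (iii) requires $3a_l=8\vartheta$. A universal Green–Schwarz term changes nothing, because the first line vanishes identically. In terms of $\alpha=3\vartheta-a_l$ the general solution is

$$\vartheta=3\alpha,\qquad a_l=8\alpha,\qquad a_{H_u}=-5\alpha .\tag5$$

Every element therefore acts as $e^{i\alpha c}$, with the charges $c$ of Table 1. The map $g\mapsto e^{i\alpha}$ is a homomorphism, so its image is a cyclic group $\mathbf Z_N$.

| | $q$ | $\bar u$ | $\bar d$ | $l$ | $\bar e$ | $H_u$ | $H_d$ | $\theta$ |
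|---|---|---|---|---|---|---|---|---|
| $c$ | 0 | 11 | −5 | 8 | −13 | −5 | 11 | 3 |
| $r$ | 8/9 | 1/9 | 1/9 | 0 | 1 | 1 | 1 | 1 |

*Table 1: The $\mathbf Z_N$ charges $c$, and the equivalent R charges $r$ of eq. (7).*

The gravitational anomaly receives $-72$ from quarks, leptons and Higgsinos, $12\times3$ from the gauginos, and $-21\times3$ from the gravitino [8, 9]. Let $A_{\rm hid}$ be the contribution of the supersymmetry-breaking sector. The condition of refs. [7, 14] is then

$$2A_0\equiv0 \pmod N,\qquad A_0=-99+A_{\rm hid}.\tag6$$

A symmetry that survives the gravitino mass has $e^{2i\vartheta}=1$, so that $N$ divides 6. Modulo 2 and 3, the charges $c$ are exactly those of the matter parity and baryon parity in ref. [7]. Their product is proton hexality [15]. The negative result of ref. [7] thus holds for every unbroken finite group. All other values of $N$ give R symmetries, which we denote by $\mathbf Z_N^R$.

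## 3 Decay Operators of the Superheavy Particle

It is convenient to shift the charges by a multiple of the hypercharge $Y$:

$$r=\frac c3+\frac{16}{3}Y .\tag7$$

On gauge-invariant operators $c=3r$. The key property is that every MSSM superfield has $0\le r\le1$.

The lowest component of a local superfield operator is a polynomial in component fields, their conjugates and their covariant derivatives. We call these *letters*. A chiral superfield of charge $r$ supplies $\phi,\psi,F$, with dimensions $1,\frac32,2$ and charges $r,\,r-1,\,r-2$. A gaugino has dimension $\frac32$ and charge 1. Field strengths and auxiliary $D$ fields are neutral, and derivatives raise only the dimension. Hence

$$|r|\le\dim\qquad\text{for every letter.}\tag8$$

This is an elementary analogue of the bound between dimension and R charge in superconformal theories.

### The Majorana case

Let $N$ be even, and let $X$ be in any real representation with $Y=0$, such as the singlet, triplet or octet of ref. [7]. The mass term $\frac12M_XX^2$ allows the $\mathbf Z_N$ charges $3$ and $3+N/2$. We choose the second, and for bookkeeping we assign $r(X)=1$.

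Every vertex can be written as $\int d^2\theta\,\mathcal W$ or its conjugate, and has dimension $n=\dim\mathcal W+1$. Either $\mathcal W$ is *holomorphic*, meaning a polynomial in chiral superfields and $W_\alpha$, or it equals $\bar D^2\mathcal K$ for a D-term $\mathcal K$. The vertex violates $r$ by $\rho=r(\mathcal W)-2$.

Suppose that $|\rho|>2$. A holomorphic $\mathcal W$ has $r(\mathcal W)\ge0$, so $\rho$ is positive. For a D-term, replacing $\mathcal K$ by $\mathcal K^\dagger$ reverses $\rho$, so we may again take it positive. Applying eq. (8) to $\mathcal W$ gives $\rho+2\le n-1$, that is,

$$n\ge|\rho|+3 .\tag9$$

Any diagram for the decay of $X$ contains a vertex that is odd in $X$. Such a vertex is invariant only if $3\rho\equiv N/2\pmod N$. We conclude that, for $N>12$,

$$\boxed{\,n\ \ge\ N/6+3\quad\text{for every vertex odd in }X.\,}\tag{10}$$

This covers vertices with any number of derivatives or $X$ fields. It remains true if we add any vector multiplets, or any chiral multiplets of $\mathbf Z_N$ charge $3r$ with $0\le r\le1$. In particular, it holds with the right-handed neutrinos ($r=1$) that we take as the origin of the last term of eq. (2). The gravitino also obeys eq. (8).

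### The general singlet

Now let $X$ be a standard-model singlet in an irreducible representation of $G$. The kernel of $G\to\mathbf Z_N$ is a normal subgroup. If it acts non-trivially on $X$, it has no invariant vector there, and $X$ cannot decay into MSSM particles. Otherwise $X$ simply has a $\mathbf Z_N$ charge, which we write as $3-t$. Its mass partner $\bar X$ has charge $3+t$. The Majorana case above is $\bar X=X$ with $t=N/2$.

As in ref. [7], let $n$ be the lowest dimension of an operator that is linear in $X$ or $\bar X$ and contains MSSM fields. After integration by parts, such an operator is

$$\int d^2\theta\,XP\quad\text{or}\quad\int d^2\theta\,\bar XP ,\qquad n=\dim P+2,\tag{11}$$

where $P$ is holomorphic or of the form $\bar D^2O$. It is allowed when $r(P)=1+t'/3$ or $r(P)=1-t'/3$, respectively, for some $t'\equiv t\pmod N$.

For $t\ge0$, let $d(t)$ be the minimum of $\dim P+2$ over all such $P$ with $r(P)=1\pm t/3$. Then

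$$n=\min_{t'\equiv t\ ({\rm mod}\ N)}d(|t'|).\tag{12}$$

We now show that

$$\boxed{\,d(t)=\left\lceil\frac t3\right\rceil+3+e(t),\qquad e(t)=\begin{cases}2,&t=1,4,7,10,\\1,&t=0,2,5,11,13,16,22,\\0,&\text{otherwise.}\end{cases}\,}\tag{13}$$

Table 2 lists a non-vanishing operator of this dimension for each $t$, so only the lower bound needs proof.

| $t$ | first operator | its dimension |
|---|---|---|
| 0 | $W=XlH_u$ | 4 |
| 1, 7 | $W=X\bar u\bar u\bar d\bar e$ | 6 |
| 2 | $W=\bar X\bar u\bar d\bar d$ | 5 |
| 3, 9, 15, … | $W=XH_uH_d$ | 4 |
| 4, 10 | $W=X\bar u\bar d\bar dH_uH_d$ | 7 |
| 5, 11 | $W=Xqqql$ | 6 |
| 6, 12, 18, … | $K=Xl^\dagger H_d$ | 5 |
| 8, 14, 20, … | $W=XqqqH_d$ | 6 |
| 13 | $K=X(qq\bar d^\dagger)^2$ | 9 |
| 16, 22 | $W=X(qqql)(qqqH_d)$ | 10 |
| 17, 23, 29, … | $W=X\,\bar e\det(q\cdot H_d)$ | 9 |
| 19, 25, 31, … | $W=X(qqqH_d)^2$ | 10 |
| 28, 34, 40, … | $W=X(qqqH_d)\,\bar e\det(q\cdot H_d)$ | 13 |

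*Table 2: Operators attaining eq. (13), with $M_*=1$. Within a row, each factor $H_uH_d$ raises $t$ by 6 and the dimension by 2. The determinant is over the colour and family indices of $q$.*

Let $O$ be any gauge-invariant Lorentz scalar made of MSSM letters, with $r(O)=1+t/3$ and baryon number $B$. Put $\Delta=\dim O-r(O)$, so that $\Delta+t/3$ is an integer. Every letter has integer $r+B/3$, and hence $B\equiv-t\pmod3$.

From Table 1, a letter with $B=\frac13$ has $\dim-r\ge\frac19$, and one with $B=-\frac13$ has $\dim-r\ge\frac89$. Together with eq. (8), this gives

$$\Delta\ge\max\left(\frac B3,\,-\frac{8B}3\right).\tag{14}$$

The equality $\Delta=B/3$ holds only if all letters are among $q,\bar e,H_u,H_d,F_{\bar u}^\dagger,F_{\bar d}^\dagger,F_l^\dagger$, without derivatives. The last three have the dimensions and Abelian charges of $qH_u$, $qH_d$ and $\bar eH_d$, and we count them as such. If there are $i$ factors $\bar e$ and $j$ factors $H_u$, hypercharge requires $B+2i+j$ factors $H_d$. Thus

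$$\Delta=B/3\quad\Longrightarrow\quad\dim O-4B=3i+2j\in\{0,2,3,4,\dots\}.\tag{15}$$

There are three cases.

- If $t\equiv0\pmod 3$, then $\Delta\ge0$. Equality is impossible for $t=0$, since no invariant has dimension one.
- If $t\equiv2\pmod 3$, then $\Delta\ge\frac13$. Equality needs $B=1$ and $\dim O=(t+4)/3$. Eq. (15) excludes this for $t=2,5,11$.
- If $t\equiv1\pmod 3$, then $\Delta\ge\frac23$. Equality needs $B=2$ and $\dim O=(t+5)/3$. Eq. (15) excludes this for $t=1,4,7,10,13,16,22$.

In all cases,

$$\dim O\ge\lceil t/3\rceil+1+\min(e(t),1).\tag{16}$$

Consider first $r(P)=1+t/3$. Eq. (16), applied to $P$, proves the bound except at $t=1,4,7,10$. For these values, equality in eq. (16) would mean $\Delta=\frac53$, and therefore $B\ge2$ and $\dim P\le6$. If $P=\bar D^2O$, then $\dim O\le5$, which is too small for six quark letters. If $P$ is holomorphic, it must be $q^6$, which carries hypercharge. So one more unit of dimension is needed, as claimed.

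Consider next $r(P)=1-t/3$ with $t>0$. If $P=\bar D^2O$, then $r(O^\dagger)=1+t/3$. Eq. (16) applies to $O^\dagger$, and $\dim P=\dim O+1$ gives the bound. If $P$ is holomorphic, then $r(P)\ge0$ and $t\le3$:

- For $t=3$, $P$ contains only $l$ and cannot be gauge invariant.
- For $t=2$ we have $B\ne0$, so $\dim P\ge3$.
- For $t=1$ we have $\dim P\ge4$, because the only holomorphic invariant of dimension three with $B\neq0$ is $\bar u\bar d\bar d$, and it has $r=\frac13$.

This completes the proof of eq. (13).

As a check, for $N=6$ eq. (12) gives $n=4,6,5,4$ for $t=0,\pm1,\pm2,3$, in agreement with the singlet entries of ref. [7]. For general $N$ there are three consequences.

First, a Majorana singlet has

$$n=\lceil N/6\rceil+3\qquad(N\text{ even},\ N\ge34,\ N\ne44),\tag{17}$$

so the bound (10) is sharp.

Second, every charge has a representative with $|t|\le N/2$, and $d(t)\le\max(12,\lceil t/3\rceil+3)$. For even $N\ge50$, no unstable singlet under any finite group with image $\mathbf Z_N$ exceeds eq. (17).

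Third, $d(t)\le9$ for $t\le15$, while $d(16)=10$. Hence $n\ge10$ requires $N\ge32$, and it is reached at $N=32$. If the hidden sector is omitted, as in ref. [7], eq. (6) says that $N$ divides 198. For $N=33$ one finds $n\le9$, because $d(17)=9$. The smallest solution with $n\ge10$ is then $\mathbf Z_{66}^R$, for which a Majorana singlet has $n=14$.

## 4 Models with a Long-Lived Superheavy Particle

The R symmetry must be broken, and we now show that this need not shorten the lifetime. We take $M_*$ to be the reduced Planck mass, $2.4\times10^{18}$ GeV. We assume that the hidden sector enters the low-energy theory only through

- a constant $\langle W\rangle=M_*\Sigma$, where $|\Sigma|=m_{3/2}M_*$; and
- chiral fields $Z$ with $r=0$, whose F-terms $|F_Z|\sim m_{3/2}M_*$ break supersymmetry.

Treat $\Sigma$ as a constant chiral superfield of dimension 2 and charge $r=2$. It obeys eq. (8) and has $r\geq0$, as does $Z$. The derivation of eq. (10) is therefore unchanged if $\Sigma$ and $Z$ are counted in the dimension $n$. Now suppose that

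$$m_{3/2}\lesssim M_X^2/M_*\simeq4\times10^7\ {\rm GeV}\,\left(\frac{M_X}{10^{13}\ {\rm GeV}}\right)^2 .\tag{18}$$

Then both order parameters are at most of order $M_X^2$, and inserting one costs at least as much as any other factor of dimension two.

We use the usual power counting, with coefficients of order one and $\mu\ll M_X\lesssim M_R$. Vertices even in $X$ then give no enhancement, while each decay amplitude contains at least one vertex obeying eq. (10). At any loop order the amplitude is suppressed by at least $(M_X/M_*)^{\lceil N/6\rceil-1}$.

Our main example is $\mathbf Z_{42}^R$, with a Majorana singlet $X$ of charge 24. The hidden sector is an SU(7) super Yang–Mills theory together with one neutral field $Z$. Its 14 gaugino zero modes carry total charge 42, so the SU(7) anomaly cancels. The gravitational anomaly cancels too, since

$$A_0=-99+48\times3-3=42 .$$

Gaugino condensation, a standard way of breaking a discrete R symmetry [16], gives $W=\Lambda^3e^{-f(Z)}$. The function $f$ is unrestricted by the symmetry, so $W$ can be chosen to have the Polonyi form near the vacuum. The symmetry is broken to proton hexality, and the lowest decay operator is

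$$W=\frac{\lambda}{M_*^6}\,X(H_uH_d)^4 .\tag{19}$$

This has $n=10$, the dimension that ref. [7] obtained by introducing $Y$ and $\bar Y$. Three similar models are listed in Table 3.

Eq. (1) omits large phase-space factors, so we compute the widths. Take $W=\lambda XP/M_*^{k-2}$, where $P$ has degree $k=n-2$ in effectively massless fields. Define

$$\|P\|^2=\sum|p_{m_1m_2\cdots}|^2\,m_1!\,m_2!\cdots\qquad\text{for}\qquad P=\sum p_{m_1m_2\cdots}\,\phi_1^{m_1}\phi_2^{m_2}\cdots .$$

The scalar $X$ decays into $k$ scalars through the cross term in $|F_X|^2$. The squared amplitude, summed over final states with their symmetry factors, is $|\lambda|^2M_X^2\|P\|^2/M_*^{2k-4}$. It also decays into two fermions and $k-2$ scalars. This rate is the same, because $\sum_{i<j}2p_i\cdot p_j=M_X^2$.

The massless $k$-body phase space is $M_X^{2k-4}/[2(4\pi)^{2k-3}(k-1)!(k-2)!]$. At tree level we therefore obtain

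$$\Gamma=\frac{|\lambda|^2\,\|P\|^2\,M_X}{2(4\pi)^{2k-3}(k-1)!\,(k-2)!}\left(\frac{M_X}{M_*}\right)^{2k-4}.\tag{20}$$

By supersymmetry the fermionic $X$ has the same width.

The binomial expansion gives $\|(H_uH_d)^p\|^2=(p+1)(p!)^2$. The norm is also the average of $|P|^2$ over unit complex Gaussian fields, which gives $\|\bar e\det(q\cdot H_d)\|^2=3!\,\langle|H_d|^6\rangle=144$.

| group | hidden sector | $A_0$ | $P$ | $n$ | $1/\Gamma$ |
|---|---|---|---|---|---|
| $\mathbf Z_{30}^R$ | SU(5), $Z$ | −30 | $(H_uH_d)^3$ | 8 | $2\times10^{17}\,x^{-9}$ s |
| $\mathbf Z_{34}^R$ | Sp(32), two $Z$ | 1479 | $\bar e\det(q\cdot H_d)$ | 9 | $6\times10^{31}\,x^{-11}$ s |
| $\mathbf Z_{42}^R$ | SU(7), $Z$ | 42 | $(H_uH_d)^4$ | 10 | $1\times10^{45}\,x^{-13}$ s |
| $\mathbf Z_{66}^R$ | Sp(20), $Z$ | 528 | $(H_uH_d)^6$ | 14 | $3\times10^{101}\,x^{-21}$ s |

*Table 3: Models satisfying (i)–(iii), with $x=M_X/10^{13}$ GeV. The last column is the inverse width due to the listed operator, for $|\lambda|=1$ and without insertions of $m_{3/2}$. Sp($2k$) has rank $k$.*

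The $\mathbf Z_{30}^R$ model gives $4\times10^{14}$ years at $M_X=3\times10^{12}$ GeV, inside the window of ref. [7]. The $\mathbf Z_{34}^R$ model lies about an order of magnitude above the present limit at $10^{13}$ GeV. The $\mathbf Z_{42}^R$ model has $\tau_X>10^{30}$ s up to $M_X\simeq1.4\times10^{14}$ GeV. These comparisons are only indicative, since the limits of ref. [4] assume two-body decays.

Replacing a factor $H_uH_d$ by $\Sigma$ reduces the number of final particles, and so gains phase space. The resulting widths follow from eq. (20) as well. For $\mathbf Z_{42}^R$ and $x=1$, they are small corrections when $m_{3/2}\lesssim10^4$ GeV. For much heavier gravitinos, $W=(m_{3/2}/M_*)^3XH_uH_d$ dominates and gives

$$\tau_X\simeq2\times10^{32}\ {\rm s}\ \ x^{-1}\left(\frac{10^7\ {\rm GeV}}{m_{3/2}}\right)^6 .\tag{21}$$

The lifetime thus stays above the present limit up to $m_{3/2}\simeq10^7$ GeV.

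The mechanism also works if condition (i) is changed so that the $\mu$ term is forbidden. Lee et al. [9] showed that an R symmetry commuting with SU(5) then has an order dividing 24. The largest is $\mathbf Z_{24}^R$, with charges $(1;5,9,16,12)$ for $(\theta;\mathbf{10},\mathbf 5^*,H_u,H_d)$. Its gauge anomalies cancel by the Green–Schwarz mechanism, and its gravitational anomaly is left to the hidden sector.

Let $X$ be a Majorana singlet of charge 13. Modulo 24, the MSSM charges equal $r'+28Y$, where $r'=B-L$ for matter and $r'=2$ for the Higgs fields. We set $r'(X)=r'(\theta)=1$. We assume that the only order parameters are $\Sigma$, $F_Z$ and $\mu M_*$, each counted with dimension two.

Every letter now has $|r'|\le2\dim$, the letters of $X$ have $|r'|\le2\dim-1$, and holomorphic letters have $r'\ge-\dim$. A vertex odd in $X$ has $\rho\equiv12\pmod{24}$. For $\rho\ge12$ we get $14\le2\dim\mathcal W-1$, so $\dim\mathcal W\ge8$. For a holomorphic vertex with $\rho\le-12$ we get $\dim\mathcal W\ge10$. Hence $n\ge9$, and equality is attained by

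$$K=Xl^\dagger H_d(H_uH_d)^2/M_*^5 .\tag{22}$$

A redefinition of $l$ removes this operator up to a term proportional to $\kappa/M_R$. This suppresses its decay amplitude by a further factor $M_X/M_R$.

## 5 Discussion and Conclusions

We have found how well a finite gauge symmetry can protect a superheavy singlet in the MSSM with Majorana neutrinos. The answer is given by eqs. (12) and (13). Unbroken symmetries fail, as found in ref. [7], even if they are non-Abelian or family dependent. R symmetries satisfying the same three conditions succeed. They need no visible-sector field besides $X$, and no symmetry-breaking scale besides the gravitino mass. The charge of $X$ is one of only two values allowed by its mass term.

The operator dimensions are exact, but the lifetimes depend on unknown coefficients and on our assumption about the hidden sector. Light fields with $r$ outside $[0,1]$, or a larger source of R breaking, could open faster channels. For a Dirac $X$, eq. (12) describes only operators linear in $X$ or $\bar X$; we have proved the bound on all vertices only in the Majorana case.

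As in ref. [7], the models of Table 3 do not explain the size of $\mu$, and we have not imposed the cubic and hypercharge anomaly conditions on them. The appendix shows that long lifetimes are compatible with those conditions. Finally, the domain walls formed when the R symmetry breaks must be inflated away [17], and we have not computed the abundance of $X$.

## Appendix: The Cubic and Hypercharge Anomalies

These anomalies are usually set aside, because they depend on the charges of heavy particles [14, 18]. We show that they can be cancelled for $\mathbf Z_{72}^R$ with integer $c$ and integer $y=6Y$. To do so, we embed the symmetry in a U(1) whose triangle anomalies all vanish.

For the MSSM and the gravitino, the SU(3)$_C$ and SU(2)$_L$ anomalies of $c$ vanish as integers. The gravitino contributes to the cubic anomaly like three Weyl fermions of charge 3 [11]. Summing over the fermion charges that follow from Table 1, we find

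$$A_{yyc}=-648,\qquad A_{ycc}=3168,\qquad A_0=-99,\qquad A_{ccc}=-11619 .$$

Add the field $Z$, two singlets $S$ with $r=\frac23$, two singlets $S'$ with $r=\frac13$, and $X$. Their fermions have $c=-3,-1,-2$ and $36$, respectively. Then

$$A_0=-72,\qquad A_{ccc}=34992=162\times216 .$$

Next consider a pair of colour and weak singlet fermions with $(y,c)=(y,a)$ and $(-y,\,72m-a)$, where $m=\pm1$. The pair has a $\mathbf Z_{72}$-invariant mass, which we place at the cut-off. It contributes

$$\delta A_{yyc}=72my^2,\qquad\delta A_{ycc}=y\,(144ma-72^2),\qquad\delta A_0=72m,\qquad\delta A_{ccc}\in216\,\mathbf Z .$$

Nine pairs with $y=m=1$ and $\sum a=302$ cancel $A_{yyc}$ and $A_{ycc}$. Eight pairs with $y=0$ and $m=-1$ then cancel $A_0$. What remains of $A_{ccc}$ is a multiple of 216.

Two further neutral pairs, with charges $(b+1,\,71-b)$ and $(-b,\,b-72)$, change only $A_{ccc}$. The change is $216(2b-71)$, which can be any odd multiple of 216. At most two such sets therefore complete the cancellation.

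Since $c^3\equiv c\pmod6$, the contribution of any other hidden sector to $A_0$ and $A_{ccc}$ can be absorbed by changing the numbers of $S$ and $S'$.

All the light fields added here have $0\le r\le1$. Eq. (10) therefore gives $n\ge15$, or $n\ge9$ for the subgroup $\mathbf Z_{36}^R$ with $X$ of charge 21. The price is the massless singlet fermions in $S$ and $S'$, and states of hypercharge $\pm\frac16$ at the cut-off.
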